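\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hopf}{\mathscr{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\begin{center}
{\LARGE\bf A membrane-free algebra of higher spin fluctuations\\[6pt] on the spinless 4D BTZ black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We classify the tempered linearized Weyl zero-forms of four-dimensional higher spin gravity on the extended Ba\~nados--Gomberoff--Mart\'inez black hole $AdS_3\times_\xi S^1$. They correspond to distributions on a Hopf surface. The modes of Aros, Iazeolla, Sundell and Yin, whose component fields diverge on membranes, come from singular distributions. We prove that smooth data give fields of all spins and $S^1$ momenta that are smooth wherever $\xi\neq0$, horizons included. Their master fields are bounded operators whose norm is constant on the whole extended manifold, including the causal singularity $\xi=0$, where real-analyticity in the fiber is impossible for non-zero momentum. We then construct a dense set of data that closes under the star product, carries a faithful trace, and gives Weyl zero-forms that are entire in the fiber for $\xi\neq0$. This provides the associative algebra that was missing for a non-linear completion. With the usual product rule for Fock and anti-Fock operators, it yields exact solutions of Vasiliev's equations in holomorphic gauge on the extended black hole, with finite zero-form charges.

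\tableofcontents

\section{Introduction}

\subsection{Higher spin fields at a causal singularity}

A long-standing question is whether higher spin gravity gives a meaning to configurations that are singular in general relativity. Constantly curved black holes are a good place to ask it, since they are flat connections and hence exact vacua of Vasiliev's equations \cite{V90,V99}. The three-dimensional case was treated in this language in \cite{DMV}. The simplest four-dimensional example is the spinless Ba\~nados--Gomberoff--Mart\'inez (BGM) black hole \cite{ABHP,BGM}.

Aros, Iazeolla, Sundell and Yin \cite{AISY} continued its gauge function through the causal singularity, where the warp factor $\xi$ vanishes, to an extended manifold ${\cal M}=AdS_3\times_\xi S^1$. They built linearized Weyl zero-forms on it from stargenfunctions of two commuting boosts. The component fields of these modes blow up on a membrane, and for the lowest modes they showed that the master field tends there to a delta function in the fiber. They also argued that it should continue through $\xi=0$. Iazeolla and Sundell later exhibited this continuation in an explicit example \cite{IS22}.

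Three problems are left open by these works:
\begin{itemize}
\item[a)] to decide which initial data produce membranes, and whether a complete set of data avoids them;
\item[b)] to control the master field at $\xi=0$ for general data, and by an estimate;
\item[c)] to find data with non-zero $S^1$ momenta that form an associative algebra, as a non-linear completion requires.
\end{itemize}
Problem (c) is posed in Section 4 of \cite{AISY}, whose building blocks do not form such an algebra. Yin extended them to arbitrary complex eigenvalues and met further difficulties with their products \cite{Yin}. To our knowledge it has remained unsolved.

\subsection{Main result}

We write the real Weyl zero-form as $\Phi=\Phi_++\pi(\Phi_+^\dagger)$, where $\Phi_+$ is a complex bosonic solution of the twisted-adjoint equation on ${\cal M}$. We call $\Phi_+$ \emph{tempered} if it takes values in the tempered distributions on the real fiber $\R^4$. For a black hole of mass $M>0$, we introduce the Hopf surface
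\begin{equation}
\Hopf:=(\R^4\setminus0)/(\lambda\sim a\lambda)\cong S^1\times S^3\ ,\qquad a:=e^{\pi\sqrt M}\ ,
\end{equation}
with coordinates $\lambda=(u,v)\in\R^2\times\R^2$ and measure $d\mu=d^4\lambda/|\lambda|^4$. A function is called \emph{Gevrey} if it obeys $|\partial^\alpha f|\leqslant C^{|\alpha|+1}(\alpha!)^{3/2}$ on each compact set, for some $C$. This class contains cut-off functions and is stable under products and analytic substitutions \cite{Rodino}.

\begin{theorem}\leavevmode
\begin{itemize}
\item[\rm I)] \emph{Classification.} Tempered solutions $\Phi_+$ are in bijection with distributions $\psi$ on $\Hopf$ that are even under $\lambda\to-\lambda$. Each is a $C^\infty$ map from all of ${\cal M}$ to ${\cal S}'(\R^4)$.

\item[\rm II)] \emph{Absence of membranes.} If $\psi$ is smooth, all component fields of $\Phi$ are smooth on $\{\xi\neq0\}$, and they determine $\psi$. If $\psi$ is Gevrey, $\Phi$ is moreover an entire function of $Y$ above every point with $\xi\neq0$.

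\item[\rm III)] \emph{The causal singularity.} If $\psi$ is bounded, $\Phi_+$ is a strongly continuous family of bounded operators over all of ${\cal M}$, with constant norm $\|\Phi_+\|\leqslant\pi^2\sup|\psi|$. A tempered solution can be real-analytic on the fiber above a point of $\{\xi=0\}$ only if it carries no $S^1$ momentum.

\item[\rm IV)] \emph{Associative algebra.} The Gevrey data that vanish near the tori $\{u=0\}$ and $\{v=0\}$ form an associative $*$-algebra ${\cal N}$ with a faithful positive trace, in which momenta add. It contains every integer spin with every momentum, and is dense in the space of all data.

\item[\rm V)] \emph{Non-linear completion.} In the fiber algebra of Section \ref{sec:fiber}, every bounded $\psi$ gives an exact real solution of Vasiliev's equations on all of ${\cal M}$. The traces of all powers of $\Phi\star\pi(\Phi)$, taken per fundamental domain, are finite.
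\end{itemize}
\end{theorem}

Part I covers the modes of \cite{AISY}, quasi-normal ones included, and both branches of that paper. Parts II--IV answer (a)--(c). Their proofs use no prescription for parametric integrals.

\subsection{Methods and earlier work}

Several ingredients are known. Treating the Weyl zero-form as a two-singleton wave function goes back to Flato and Fronsdal \cite{FF}. For its Fourier representation in terms of commuting spinors and its form in Poincar\'e coordinates, see \cite{GV,V12,CJOT}. The metaplectic group was used for singularity resolution in \cite{DIS21,IS22}. Image sums and mode expansions on constantly curved black holes are standard in the metric formulation; see \emph{e.g.} \cite{LO,HKR}. Our trace is Atiyah's trace per fundamental domain \cite{Atiyah}.

Part V is an application of the factorization method of \cite{IS11,IS17}, in the axial holomorphic gauge of \cite{DIS21}; see also \cite{GS}. What is new there is the fiber algebra to which the method is applied.

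The main new step is to reconcile two requirements. Closure under the star product is achieved by letting the data vanish near two tori, which rules out analytic data. Analyticity in $Y$, on the other hand, needs better estimates than smoothness gives. Gevrey data meet both requirements: the image of size $R$ in the sum over the identification group is suppressed by $e^{-cR^{4/3}}$, while complex values of $Y$ cost only $e^{CR|Y|}$.

\subsection{Outline of the paper}

In Section \ref{sec:bg}, we realize the background and the twisted-adjoint action by operators on $L^2(\R^2)$.

In Section \ref{sec:data}, we solve the identification condition and construct the algebra, proving I and IV.

In Section \ref{sec:fields}, we compute the spacetime fields, prove II and III, and compare with \cite{AISY}.

In Section \ref{sec:nonlinear}, we prove V, and in Section \ref{sec:concl} we state the limits of the results.

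The two Appendices contain the oscillatory estimate and the reconstruction of $\psi$ that enter II.

\section{The extended BGM black hole in operator form}\label{sec:bg}

In this Section, we fix our conventions and reduce the twisted-adjoint action to an action on integral kernels. The $AdS$ radius is set to one.

\subsection{Fiber operators}

Let $q_a$ and $p_a=-i\partial/\partial q_a$, $a=1,2$, act on ${\cal H}=L^2(\R^2)$, and let $\epsilon=i\sigma_2$. We use the following standard facts \cite{Folland}:
\begin{itemize}
\item[i)] Weyl ordering identifies symbols in ${\cal S}'(\R^4)$ with continuous operators ${\cal S}(\R^2)\to{\cal S}'(\R^2)$. The star product becomes the operator product, and $\dagger$ becomes the adjoint $*$.
\item[ii)] Real quadratic symbols generate the metaplectic group $Mp(4,\R)$. It acts unitarily and strongly continuously on ${\cal H}$, and smoothly on ${\cal S}$ and ${\cal S}'$.
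\item[iii)] Conjugation by a metaplectic operator acts on symbols by a linear symplectic substitution.
\end{itemize}
The doublets
\begin{equation}\label{y}
y=e^{i\pi/4}(q+i\epsilon p)\ ,\qquad \bar y=y^\dagger=e^{-i\pi/4}(q-i\epsilon p)
\end{equation}
obey $[y_1,y_2]=[\bar y_1,\bar y_2]=2i$ and $[y,\bar y]=0$. We write $Y=(y,\bar y)$. The automorphism $\pi(y,\bar y)=(-y,\bar y)$ reads
\begin{equation}\label{piqp}
\pi(q,p)=(-i\epsilon p,-i\epsilon q)\ .
\end{equation}
The $\pi$-even real quadratics generate the Lorentz group. The $\pi$-odd ones are the transvections $\frac14y\cdot V\bar y$, with $V$ hermitian and squared length $-\det V$. The choices $V=1$ and $V=\sigma_2$ give
\begin{equation}
E=\tfrac14(q^2+p^2)\ ,\qquad P=\tfrac12\,q\cdot p\ ,
\end{equation}
and we denote the two remaining unit transvections by $\vec P_\perp$. One has
\begin{equation}\label{dil}
(e^{isP}f)(q)=e^{s/2}f(e^{s/2}q)\ ,\qquad \Pi:=e^{2\pi iE}\ ,\quad(\Pi f)(q)=-f(-q)\ .
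\end{equation}

\paragraph{Twisted-adjoint action.} The symplectic Fourier transform
\begin{equation}
(Ff)(q)=\frac1{2\pi}\int d^2q'\,e^{iq\cdot\epsilon q'}f(q')
\end{equation}
obeys $F=F^*=F^{-1}$, $FqF=-\epsilon p$ and $FpF=\epsilon q$. Transposition of kernels sends a symbol $H(q,p)$ to $H(q,-p)$. For quadratic $H$, comparison with \eqref{piqp} therefore gives $\pi(H)=-FH^TF$. Exponentiating, $\pi(g)=F(g^{-1})^TF$ for $g\in Mp(4,\R)$. Hence
\begin{equation}\label{twisted}
g^{-1}(AF)\,\pi(g)=\big(g^{-1}A\,(g^{-1})^T\big)F\ .
\end{equation}
If $A$ has the kernel $\varphi(u,v)$, the operator in brackets has the kernel $(g^{-1}\otimes g^{-1})\varphi$.

\subsection{Gauge functions}\label{sec:gauge}

\paragraph{Global gauge function.} The extended black hole of \cite{AISY} is ${\cal M}=S^1_\phi\times S^1_T\times\R^2$, where both circles have period $2\pi$, with connection
\begin{equation}\label{L}
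\Omega=L^{-1}dL\ ,\qquad L=e^{iK\phi}\,e^{iET}\,e^{i\vec\rho\cdot\vec P_\perp}\ ,\qquad K=\sqrt M\,P\ .
\end{equation}
Its metric is $ds^2_{AdS_3}+\xi^2d\phi^2$, with $\xi=\sqrt M\cos T\cosh|\vec\rho\,|$. The regions $\xi>0$ and $\xi<0$ are two BGM black holes, with horizons at $\xi^2=M$. The holonomies of the two circles are $\gamma=e^{2\pi iK}$ and $\Pi$.

\paragraph{Poincar\'e gauge function.} For a real symmetric $2\times2$ matrix $\sx$ and $\sz>0$, let
\begin{equation}\label{LP}
L_P=e^{-\frac i2q\cdot\sx q}\,e^{iP\log\sz}\ ,\qquad \sX:=\sx+\sz\,\sigma_2\ .
\end{equation}
Then $L_P^{-1}dL_P=\frac i\sz(P\,d\sz-\frac12q\cdot d\sx\,q)$. The $\pi$-odd part of $\frac12q\cdot\sx q$ is $\frac14y\cdot\sx\bar y$, so the metric is $(d\sz^2-\det d\sx)/\sz^2$. The squared length of the identification Killing vector is that of the $\pi$-odd part of $L_P^{-1}KL_P=\sqrt M(P-\frac1{2\sz}q\cdot\sx q)$, namely
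\begin{equation}\label{xi}
\xi^2=-M\,\frac{\det\sX}{\sz^2}\ .
\end{equation}

The quotient of $Mp(4,\R)$ by the preimage of the Lorentz group $SL(2,\C)$ is the $AdS_4$ hyperboloid. Let $X^\pm$ be the two null embedding coordinates that are rescaled by $P$, so that $\xi^2=MX^+X^-$. On ${\cal M}$ both have the sign of $\xi$. The function $L_P$ covers the Poincar\'e patch in which one of them is positive.

The opposite patch is reached with ${\cal R}=e^{\frac{i\pi}2(q_2^2+p_2^2)}$, which reverses $(q_2,p_2)$ and commutes with $P$. Indeed, in the vector representation contained in $\Lambda^2\R^4$, the two null directions are $q_1\wedge q_2$ and $p_1\wedge p_2$, and ${\cal R}$ reverses both. Near any point with $\xi\neq0$ we can therefore write
\begin{equation}\label{factor}
L=L_P\,h\quad(\xi>0)\ ,\qquad L={\cal R}\,L_P\,h\quad(\xi<0)\ ,
\end{equation}
where $\sx$, $\sz$ and the Lorentz transformation $h=\pi(h)$ are smooth. In each case, all $\sX$ with $\sz>0$ and $\det\sX<0$ occur once $\phi$ is unwrapped.

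\subsection{Linearized Weyl zero-form}

A tempered solution is a differentiable map $\Phi_+:{\cal M}\to{\cal S}'(\R^4)$, even in $Y$, that obeys
\begin{equation}\label{eom}
d\Phi_++\Omega\star\Phi_+-\Phi_+\star\pi(\Omega)=0\ .
\end{equation}
Applying $\dagger$ and then $\pi$ shows that $\pi(\Phi_+^\dagger)$ obeys the same equation. Thus
\begin{equation}\label{real}
\Phi=\Phi_++\pi(\Phi_+^\dagger)
\end{equation}
is a solution with $\Phi^\dagger=\pi(\Phi)$. Since $\pi$ does not preserve the real fiber, \eqref{real} is read as an identity of Taylor series where $\Phi_+$ is smooth in $Y$, and as an identity of functions where it is entire. The Taylor coefficients at $Y=0$ are the \emph{component fields}: the scalar, the Weyl tensors of all spins, and their covariant derivatives. An operator form of \eqref{real}, valid on all of ${\cal M}$, is given in Section \ref{sec:fiber}.

\section{Construction of zero-form initial data using a Hopf surface}\label{sec:data}

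In this Section, we find all tempered integration constants that are compatible with the identification. We then single out an algebra among them.

\subsection{Identification condition}

On the universal cover of ${\cal M}$, Eq.~\eqref{eom} says that $L\Phi_+\pi(L)^{-1}$ is constant. Its general solution is thus
\begin{equation}\label{sol}
\Phi_+=L^{-1}\,AF\,\pi(L)\ ,
\end{equation}
where $A$ has an arbitrary kernel $\varphi\in{\cal S}'(\R^4)$. By \eqref{twisted} and fact (ii), this is a $C^\infty$ function of all spacetime coordinates with values in ${\cal S}'$.

Periodicity in $T$ and evenness in $Y$ both mean $[\Pi,A]=0$. Periodicity in $\phi$ means $(\gamma\otimes\gamma)\varphi=\varphi$, which is $[\gamma,A]=0$ because $\gamma^T=\gamma^{-1}$. By \eqref{dil}, the two conditions read
\begin{equation}\label{hom}
\varphi(-\lambda)=\varphi(\lambda)\ ,\qquad a^2\varphi(a\lambda)=\varphi(\lambda)\ .
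\end{equation}
Away from the origin they are solved by
\begin{equation}\label{psi}
\varphi=|\lambda|^{-2}\psi\ ,
\end{equation}
with $\psi$ an even distribution on $\Hopf$.

Every such $\psi$ arises from a tempered solution of \eqref{hom}, namely
\begin{equation}\label{ext}
\langle\varphi,f\rangle:=\int_\Hopf d\mu\;\psi(\lambda)\sum_{j\in\Z}|a^j\lambda|^2f(a^j\lambda)\ ,\qquad f\in{\cal S}(\R^4)\ .
\end{equation}
The sum converges with all its derivatives, continuously in $f$. For $j\to-\infty$ this is due to the factor $a^{2j}$, and for $j\to+\infty$ to the decay of $f$.

The extension is unique. Two extensions differ by a finite sum of terms $\partial^\alpha\delta^4$, on which the map $\varphi\mapsto a^2\varphi(a\,\cdot)$ has the eigenvalues $a^{-2-|\alpha|}\neq1$. This proves I.

\subsection{Quantum numbers and the two branches}\label{sec:qn}

\paragraph{Momentum.} A shift of $\phi$ by $s$ replaces $A$ by $e^{-isK}Ae^{isK}$. By \eqref{dil}, $\Phi_+\propto e^{in\phi}$ precisely when $\psi$ is homogeneous of degree $-2i\nu$, where
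\begin{equation}
\nu:=n/\sqrt M\ ,\qquad n\in\Z\ .
\end{equation}
The momentum expansion is thus the Fourier expansion along the circle of $\Hopf$.

\paragraph{Spin.} Let $\zeta:=u+iv\in\C^2$. We shall see in \eqref{master}--\eqref{eta} that the rotation $\zeta\to e^{i\theta}\zeta$ is compensated by $(y,\bar y)\to(e^{-i\theta}y,e^{i\theta}\bar y)$. Data with $\psi(e^{i\theta}\zeta)=e^{\pm2is\theta}\psi(\zeta)$ therefore describe the two helicities of spin $s$.

\paragraph{Branches.} The two branches of \cite{AISY} differ in whether the identification generator is a transvection or a Lorentz boost. Let $g=e^{-i\pi E/2}$. The replacements $L\to gL$ and $AF\to gAF\pi(g)^{-1}$ change neither $\Omega$ nor $\Phi_+$, but they turn $K$ into the Lorentz boost
\begin{equation}\label{boost}
gKg^{-1}=\pm\tfrac14\sqrt M\,(q^2-p^2)\ .
\end{equation}
For tempered data, the two branches are therefore the same solution space, unfolded from $T=0$ and from $T=\pi/2$.

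\subsection{The algebra and its trace}\label{sec:alg}

\paragraph{Boundedness.} If $\psi$ is bounded, then $|\varphi(u,v)|\leqslant\sup|\psi|/(|u|^2+|v|^2)$. We have
\begin{equation}
\int\frac{d^2v}{|u|^2+|v|^2}\,\frac1{|v|}=\frac{\pi^2}{|u|}\ ,
\end{equation}
and likewise with $u$ and $v$ exchanged. The Cauchy--Schwarz inequality gives
\begin{equation}
|Af(u)|^2\leqslant\frac{\pi^2\sup|\psi|^2}{|u|}\int d^2v\,\frac{|v|\,|f(v)|^2}{|u|^2+|v|^2}\ .
\end{equation}
Integrating over $u$ completes Schur's test, with the result
\begin{equation}\label{norm}
\|A\|\leqslant\pi^2\sup|\psi|\ .
\end{equation}

\paragraph{Closure.} We identify a datum $\psi$ with its operator $A$. Then ${\cal N}$ consists of the operators whose kernels obey \eqref{hom}, are Gevrey on $\R^4\setminus0$, and are supported in a cone
\begin{equation}\label{cone}
c^{-1}|v|\leqslant|u|\leqslant c\,|v|\ ,
\end{equation}
where $c$ depends on the kernel. The product of two of them has the kernel
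\begin{equation}\label{conv}
\varphi_{12}(u,v)=\int d^2w\;\varphi_1(u,w)\,\varphi_2(w,v)\ .
\end{equation}
It has the three defining properties:
\begin{itemize}
\item[--] The substitutions $w\to-w$ and $w\to aw$ give \eqref{hom}.
\item[--] It is supported in the cone with $c=c_1c_2$.
\item[--] Near a non-zero point of that cone, $w$ runs over a fixed compact annulus. Derivatives in $u$ fall on $\varphi_1$ and derivatives in $v$ on $\varphi_2$, so the Gevrey bounds multiply.
\end{itemize}
The adjoint has the kernel $\overline{\varphi(v,u)}$, which is of the same type. Hence ${\cal N}$ is a $*$-algebra. It is associative because its elements are bounded operators. Momenta add, since conjugation by $e^{isK}$ is an automorphism.

\paragraph{Size.} Let $\beta$ be a non-zero Gevrey function supported in $(0,\frac12)$. The datum
\begin{equation}
\psi=|\lambda|^{-2i\nu}\left(\frac{\zeta_1}{|\lambda|}\right)^{2s}\beta\!\left(\frac{u\cdot\epsilon v}{|\lambda|^2}\right)
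\end{equation}
lies in ${\cal N}$. It has momentum $n$ and spin $s$, since $u\cdot\epsilon v=\frac12\zeta^\dagger\sigma_2\zeta$ is invariant under phase rotations. Replacing $\zeta_1$ by $\bar\zeta_1$ reverses the helicity.

The two tori have measure zero, so ${\cal N}$ is dense in the even part of $L^2(\Hopf)$. It is therefore weakly dense in the even distributions. By \eqref{ext}, every tempered solution is a limit, in ${\cal S}'$ at each point of ${\cal M}$, of solutions with data in ${\cal N}$.

\paragraph{Trace.} Let $\Theta$ be the projector of ${\cal H}$ onto the annulus $1\leqslant|q|<a$. Its conjugates by the powers of $\gamma$ add up to the identity. The ordinary trace of an operator that commutes with $\gamma$ thus counts one contribution infinitely often. Following \cite{Atiyah}, we keep a single copy:
\begin{equation}\label{tau}
\tau(X):={\rm Tr}(\Theta X\Theta)\ .
\end{equation}
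For $A\in{\cal N}$ the kernel is smooth near the annulus, so $\tau(A)=\int_{1\leqslant|u|<a}\varphi(u,u)\,d^2u$ is finite. From \eqref{conv},
\begin{equation}
\tau(A_1A_2)=\int_{1\leqslant|u|<a}d^2u\int d^2v\;\varphi_1(u,v)\varphi_2(v,u)=\int_\Hopf d\mu\;\psi_1(u,v)\,\psi_2(v,u)\ ,
\end{equation}
because $\{1\leqslant|u|<a\}$ is, up to a null set, a fundamental domain for $\lambda\sim a\lambda$. The last expression is symmetric in $\psi_1$ and $\psi_2$, so $\tau$ is cyclic. The same computation gives, for any bounded $\psi$,
\begin{equation}\label{HS}
\tau(AA^*)=\tau(A^*A)=\int_\Hopf d\mu\,|\psi|^2\ .
\end{equation}
Hence $\tau$ is positive and faithful. This proves IV.

\section{Fluctuation fields in spacetime}\label{sec:fields}

We now unfold the initial data, first in the two black hole regions and then across the singularity that joins them.

\subsection{The Weyl zero-form in Poincar\'e gauge}

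An operator with kernel $k$ has the Weyl symbol $4\int d^2u\,k(u,2q-u)\,e^{-2ip\cdot(u-q)}$. The symbol of $AF$ is therefore
\begin{equation}\label{symbol}
\frac2\pi\,e^{2iq\cdot p}\int d^4\lambda\;\varphi(u,v)\,e^{iu\cdot\epsilon v-2ip\cdot u+2iv\cdot\epsilon q}\ ,
\end{equation}
where the integral is a Fourier transform in ${\cal S}'$. By \eqref{twisted}, the gauge function $L_P$ replaces $\varphi$ by
\begin{equation}
\sz^{-1}\,e^{\frac i{2\sz}(u\cdot\sx u+v\cdot\sx v)}\,\varphi(\lambda/\sqrt\sz)\ .
\end{equation}
Inserting this into \eqref{symbol} and rescaling $\lambda$ gives
\begin{equation}\label{master}
\Phi_+=\frac{2\sz}\pi\,e^{2iq\cdot p}\int d^4\lambda\;\varphi(\lambda)\,\exp\left(\tfrac i2\zeta^\dagger\sX\zeta+i\lambda\cdot\eta\right)\ ,\qquad\eta:=2\sqrt\sz\,(-p,\epsilon q)\ .
\end{equation}
In terms of the doublets \eqref{y},
\begin{equation}\label{eta}
2iq\cdot p=y\cdot\epsilon\bar y\ ,\qquad i\lambda\cdot\eta=\sqrt\sz\left(e^{-i\pi/4}\,\zeta\cdot\epsilon y-e^{i\pi/4}\,\bar\zeta\cdot\epsilon\bar y\right)\ .
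\end{equation}
By \eqref{xi}, the quadratic phase in \eqref{master} is non-degenerate exactly when $\xi\neq0$. The horizons play no special role in it.

\subsection{Absence of membrane-like singularities}\label{sec:regular}

It is enough to study \eqref{master}. Indeed, the factor $h$ in \eqref{factor} is a smooth linear substitution of $Y$. The factor ${\cal R}$ replaces $\varphi(\zeta)$ by $-\varphi(\sigma_3\zeta)$, which preserves smoothness and the Gevrey property.

Choose a radial Gevrey function $\chi_0$ that equals $1$ for $|\lambda|\leqslant1$ and $0$ for $|\lambda|\geqslant a$. Then
\begin{equation}
\varphi_0(\lambda):=\big(\chi_0(\lambda/a)-\chi_0(\lambda)\big)\varphi(\lambda)
\end{equation}
has compact support away from the origin. By \eqref{hom}, $\varphi=\sum_ja^{-2j}\varphi_0(a^{-j}\,\cdot)$ in ${\cal S}'$. This turns \eqref{master} into a sum over images,
\begin{equation}\label{images}
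\Phi_+=\frac{2\sz}\pi\,e^{2iq\cdot p}\sum_{j\in\Z}a^{2j}\,I_{\varphi_0}(a^j;\sX,\eta)\ ,
\end{equation}
where
\begin{equation}
I_f(R;\sX,\eta):=\int d^4\lambda\;f(\lambda)\,\exp\left(\tfrac i2R^2\zeta^\dagger\sX\zeta+iR\,\lambda\cdot\eta\right)\ .
\end{equation}
Each term is smooth in $\sX$ and entire in $\eta$. In Appendix \ref{app:osc} we prove the following estimate.

\begin{lemma}
Let $f\in C_c^\infty(\R^4\setminus0)$ and $R\geqslant1$, and let $\sX$ range over a compact set of invertible hermitian matrices.
\begin{itemize}
\item[\rm a)] For real $\eta$ in a compact set, $|I_f|\leqslant C_NR^{-N}$ for every $N$.
\item[\rm b)] If $f$ is Gevrey, there are $c,C>0$ such that, for all $\eta\in\C^4$,
\begin{equation}\label{estimate}
|I_f|\leqslant C\exp\left(-cR^{4/3}+CR\,|\eta|\right)\ .
\end{equation}
\end{itemize}
\end{lemma}

The terms of \eqref{images} with $j<0$ are bounded by $Ca^{2j}e^{C|\eta|}$, and the Lemma controls those with $j\geqslant0$. A derivative in $\sX$ or $\eta$ multiplies $f$ by a polynomial and $I_f$ by a power of $R$, so the same bounds apply to the differentiated series.

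If $\psi$ is smooth, (a) shows that \eqref{images} converges in $C^\infty$ for $\det\sX\neq0$ and real $\eta$. It also converges in ${\cal S}'$ to the symbol of $\Phi_+$, and the two limits must agree. All component fields are therefore smooth on $\{\xi\neq0\}$.

If $\psi$ is Gevrey, we use (b) together with Young's inequality $CR|\eta|\leqslant\frac c2R^{4/3}+C'|\eta|^4$. The series then converges locally uniformly on $\C^4$. Hence $\Phi_+$ and $\Phi$ are entire in $Y$, and
\begin{equation}
|\Phi(x;Y)|\leqslant C\exp\left(C|Y|^4\right)\ ,
\end{equation}
locally uniformly on $\{\xi\neq0\}$.

In Appendix \ref{app:rec} we show that the two terms of \eqref{real} cannot cancel, so that the component fields of $\Phi$ determine a smooth $\psi$. This completes the proof of II.

\paragraph{Gauge fields.} The linearized one-forms exist globally on each black hole. For each spin, their source in the central on-mass-shell theorem \cite{V99} is a smooth, covariantly closed two-form valued in a finite-dimensional flat bundle. It is exact because $S^1\times\R^3$ retracts onto a circle.

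\subsection{Crossing the causal singularity}

\paragraph{Operator regularity.} The factors $L$ and $\pi(L)$ in \eqref{sol} are unitary and strongly continuous for all values of the coordinates. For bounded $\psi$, the operator $\Phi_+$ is therefore strongly continuous on all of ${\cal M}$, and \eqref{norm} gives
\begin{equation}
\|\Phi_+(x)\|=\|A\|\leqslant\pi^2\sup|\psi|\ .
\end{equation}

\paragraph{The region $\xi\neq0$ is optimal.} The boost \eqref{boost} commutes with $\vec P_\perp$. At $\cos T=0$ we thus have $L^{-1}KL=\pm\frac14\sqrt M(q^2-p^2)$, which is $\pi$-even. A shift of $\phi$ by $s$ then acts on $\Phi_+$ by ordinary conjugation. On the symbol, it rescales $q+p$ and $q-p$ by the reciprocal factors $e^{\pm s\sqrt M/2}$ and $e^{\mp s\sqrt M/2}$.

Suppose that $\Phi_+$ is real-analytic on the fiber above such a point. Invariance under $s=2\pi$ forces every monomial in its Taylor series to have equal degrees in $q+p$ and $q-p$. The Taylor series is then invariant for all $s$, and by analyticity so is the symbol. By \eqref{sol}, $A$ commutes with every $e^{isK}$, so $\Phi_+$ is independent of $\phi$ on all of ${\cal M}$. This proves III.

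\paragraph{Uniqueness of the continuation.} The conditions
\begin{equation}\label{reflect}
\varphi(u,-v)=\pm\varphi(u,v)
\end{equation}
select the tensor squares of the two singletons. They say that $A\Pi=\mp A$, so they define two-sided ideals of ${\cal N}$. On the scalar they impose the Neumann and the Dirichlet boundary condition, respectively. For smooth data of either type, Appendix \ref{app:rec} shows that the component fields on $\{\xi>0\}$ alone determine $\psi$. Within such a class, the fields on one black hole therefore fix the master field at and beyond its singularity.

\subsection{Two examples}

\paragraph{The modes of \cite{AISY}.} For $\varphi=\delta(u_2)\delta(v_1)$, Eq.~\eqref{symbol} gives $4e^{-4iB}$, where $B=\frac12(q_1p_1-q_2p_2)$ is a Lorentz boost that commutes with $P$. This is the ground state used in \cite{AISY}. For $C_+:=\Phi_+|_{Y=0}$, the Gaussian integral \eqref{master} yields
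\begin{equation}
|C_+|=\frac4{|\Delta|}\ ,\qquad\Delta^2=1-\frac{\sx_{11}\sx_{22}}{\sz^2}\ ,
\end{equation}
which reproduces their membrane at $\Delta=0$.

Their excited modes arise by acting from the left with complex powers of $q_1$ and $p_2$, and from the right with polynomials. Once the powers are defined as boundary values, the kernels are sums of terms $f_1(u_1)f_2(u_2)\,\delta^{(m)}(v_1)\,v_2^{m'}$, with homogeneous distributions $f_i$. These are tempered, so I applies to all the periodic ones. Their data are concentrated on the hypersurface $v_1=0$ of $\Hopf$. By II, smoothing the data removes the membrane.

\paragraph{A regular mode with momentum.} The datum $\psi=|\lambda|^{-2i\nu}$ is analytic and bounded, so II, III and V apply to it. Writing $\varphi\propto\int_0^\infty d\alpha\,\alpha^{i\nu}e^{-\alpha|\lambda|^2/2}$, and denoting the eigenvalues of $\sX$ by $t\pm r$, we find for $\nu\neq0$
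\begin{equation}
C_+\propto\sz\int_0^\infty\frac{\alpha^{i\nu}\,d\alpha}{\det(\alpha-i\sX)}\propto\frac\sz r\left[e^{\pi\nu/2}(r+t)^{i\nu}-e^{-\pi\nu/2}(r-t)^{i\nu}\right]\ .
\end{equation}
The black hole is the region $r>|t|$, and $C_+$ is analytic on all of it. It oscillates without limit as $\xi\to0$, while the master field keeps a constant norm of at most $\pi^2$.

\section{Non-linear completion}\label{sec:nonlinear}

In this Section, we adjoin the Klein operators to the algebra of Section \ref{sec:alg} and solve the full equations.

\subsection{Fiber algebra with Klein operators}\label{sec:fiber}

As in \cite{IS11,IS17} and in Section 2.5 of \cite{AISY}, the fiber operators act on the sum of a Fock and an anti-Fock space. We realize this sum as ${\cal F}={\cal H}\oplus{\cal H}$. A polynomial or metaplectic element $X$ acts as ${\rm diag}(X,\pi(X))$, and we set
\begin{equation}
\kappa_y=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ ,\qquad\bar\kappa_{\bar y}=\Pi\,\kappa_y\ ,\qquad X^\dagger=GX^*G\ ,\quad G=\begin{pmatrix}1&0\\0&\Pi\end{pmatrix}\ .
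\end{equation}
Then $\kappa_y$ and $\bar\kappa_{\bar y}$ commute, square to one, and implement $\pi$ and $\bar\pi$. Moreover, $y^\dagger=\bar y$ and $\kappa_y^\dagger=\bar\kappa_{\bar y}$.

A fluctuation ${\rm diag}(X_+,X_-)$ is assigned the symbol $X_+(y,\bar y)+X_-(-y,\bar y)$. This assignment commutes with left and right multiplication by polynomials. The operator form of \eqref{real} is thus
\begin{equation}\label{Psi}
\Phi=\begin{pmatrix}\Phi_+&0\\0&\Phi_+^*\end{pmatrix}\ ,\qquad\Psi:=\Phi\,\kappa_y=\begin{pmatrix}0&\Phi_+\\\Phi_+^*&0\end{pmatrix}\ .
\end{equation}
Using \eqref{eom}, its adjoint, and $[\Pi,\Phi_+]=0$, one finds
\begin{equation}\label{Psiprop}
\Phi^\dagger=\pi(\Phi)\ ,\qquad\Psi^\dagger=\Psi\,\Pi=\Pi\,\Psi\ ,\qquad d\Psi+[\Omega,\Psi]=0\ .
\end{equation}

In this algebra the product of a Fock space endomorphism and an anti-Fock space endomorphism vanishes. This is the rule used in the papers just cited. It is part of the definition of the theory, since the corresponding Moyal integral diverges already for the projectors $4e^{\mp4E}$. Parts I--IV do not depend on it.

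Let $U={\rm diag}(1,F)$. The integration constant of $\Psi$ is
\begin{equation}
\Psi'=U\begin{pmatrix}0&A\\A^*&0\end{pmatrix}U\ .
\end{equation}
For $A\in{\cal N}$, it lies in the associative algebra
\begin{equation}
{\cal A}:=U\,{\rm Mat}_2({\cal N})\,U\ ,
\end{equation}
which is stable under $\dagger$ and under multiplication by $\kappa_y\bar\kappa_{\bar y}=\Pi$. Since $FKF=-K$, we have $U\,{\rm diag}(K,-K)\,U={\rm diag}(K,K)$. Hence ${\cal A}$ commutes with the holonomies, and matrices whose entries have momentum $n$ are eigenvectors of ${\rm ad}_K$. These are the properties asked for in Section 4 of \cite{AISY}.

Regularity is preserved under products as well. For data in ${\cal N}$, every chain
\begin{equation}
\Phi_1\star\pi(\Phi_2)\star\Phi_3\star\cdots\star\Phi_{2m+1}
\end{equation}
is block diagonal. Its upper block and the adjoint of its lower block have data in ${\cal N}$. By II, the chain is again entire in $Y$ for $\xi\neq0$.

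\subsection{Exact solutions and zero-form charges}

Vasiliev's equations involve further oscillators $z_\alpha$, with $[z_1,z_2]=-2i$, and a Klein operator $\kappa_z$, all of which commute with the fiber algebra. With $\kappa=\kappa_y\kappa_z$ and a phase $b$, the equations read \cite{V99,IS11}
\begin{gather}
dW+W\star W=0\ ,\qquad d\Phi+W\star\Phi-\Phi\star\pi(W)=0\ ,\qquad dS_\alpha+[W,S_\alpha]_\star=0\ ,\label{V1}\\
[S_1,S_2]_\star=-2i(1-b\,\Phi\star\kappa)\ ,\qquad\{S_\alpha,\Phi\star\kappa\}_\star=0\ ,\qquad[S_\alpha,\bar S_{\dot\alpha}]_\star=0\ ,\label{V2}
\end{gather}
together with their hermitian conjugates, where $\bar S_{\dot\alpha}=-S_\alpha^\dagger$.

We use the axial holomorphic gauge of \cite{DIS21}, written with Dunkl's difference operator \cite{Dunkl}. On Schwartz functions of one variable $w$, let
\begin{equation}
z_1=w\ ,\qquad z_2=2i\partial_w\ ,\qquad(\kappa_zf)(w)=f(-w)\ ,\qquad{\sf d}=w^{-1}(1-\kappa_z)\ .
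\end{equation}
These operators preserve ${\cal S}(\R)$ and generate an algebra ${\cal Z}$, in which
\begin{equation}\label{dunkl}
[z_1,{\sf d}]=-2\kappa_z\ ,\qquad\{\kappa_z,{\sf d}\}=\{\kappa_z,z_\alpha\}=0\ .
\end{equation}
The barred oscillators generate a second, commuting tensor factor. It is the conjugate opposite algebra of ${\cal Z}$, and $\dagger$ exchanges the two factors.

For any bounded $\psi$, take $\Phi$ and $\Psi$ from \eqref{Psi}, and set
\begin{equation}\label{exact}
W=\Omega\ ,\qquad S_1=z_1\ ,\qquad S_2=z_2-ib\,\Psi\,{\sf d}\ .
\end{equation}
Equations \eqref{V1} follow from \eqref{L} and \eqref{Psiprop}. They involve only products of polynomials with tempered symbols.

Equations \eqref{V2} involve only bounded fiber operators. Since $\Phi\kappa=\Psi\kappa_z$, the first two follow from \eqref{dunkl}. The third holds because $\Psi$ commutes with $\Psi^\dagger=\Psi\Pi$. Finally, conjugation by $\Pi\kappa_z\bar\kappa_{\bar z}$ fixes $W$ and $\Phi$ and reverses $S_\alpha$, which is the bosonic projection. Each step holds on all of ${\cal M}$, including $\xi=0$.

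The zero-form charges of \cite{SS} are traces of $(\Phi\star\pi(\Phi))^{\star m}=\Psi^{2m}$. We evaluate them on the integration constant, with the trace \eqref{tau} in each block:
\begin{equation}
{\cal I}_m:=\tau\big((AA^*)^m\big)+\tau\big((A^*A)^m\big)\ ,\qquad m\geqslant1\ .
\end{equation}
From $0\leqslant(AA^*)^m\leqslant\|A\|^{2m-2}AA^*$, its analogue for $A^*A$, and \eqref{norm} and \eqref{HS}, we obtain
\begin{equation}
{\cal I}_1=2\int_\Hopf d\mu\,|\psi|^2\ ,\qquad0\leqslant{\cal I}_m\leqslant\big(\pi^2\sup|\psi|\big)^{2m-2}\,{\cal I}_1\ .
\end{equation}
This proves V. For data in ${\cal N}$, cyclicity of $\tau$ makes the ${\cal I}_m$ invariant under $\delta\Psi'=[\Psi',\varepsilon]$ with $\varepsilon\in{\cal A}$.

\section{Conclusions and outlook}\label{sec:concl}

The two kinds of singularity met in \cite{AISY} have different origins. The membranes come from singularities of the initial data, and they are absent for a dense set of fluctuations with all spins and momenta. The loss of fiber analyticity at $\xi=0$ is forced by the holonomy whenever there is momentum on the circle. It affects only the symbol: for bounded data, the operator passes through $\xi=0$ with constant norm. Both properties hold within a single associative algebra with a trace.

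The results have three limits. First, the classification concerns tempered $\Phi_+$. The diagonal blocks of ${\cal A}$ are the analogues of the black-hole-like states of \cite{IS11,IS17}. They are well-defined operators, but we have not assigned spacetime Weyl tensors to them. Second, the solutions \eqref{exact} use the product rule of Section \ref{sec:fiber}. Third, they are exact in holomorphic gauge, where the spacetime connection is uncorrected. On $AdS_4$, the passage to a gauge with Fronsdal fields has been constructed at first order \cite{DIS19,DIS21}. We have not constructed it for \eqref{exact}, and we make no claim about the locality of the resulting vertices. The algebra ${\cal A}$ offers a definite class of functions in which to study that problem on the black hole.

\appendix

\section{An oscillatory integral estimate}\label{app:osc}

In this Appendix we prove the Lemma of Section \ref{sec:regular} by the method of non-stationary phase, keeping track of complex $\eta$.

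By compactness, it suffices to treat $\sX$ near a fixed invertible $\sX_0$. The real function $\theta(\lambda)=\frac12\zeta^\dagger\sX\zeta$ has no critical point on $\R^4\setminus0$. Using a finite Gevrey partition of unity, we may assume that $f$ is supported in a small ball on which $\theta$ and three of the components of $\lambda$, denoted $\lambda'$, are coordinates.

We apply the analytic inverse function theorem with $\sX$ as a parameter. If the ball and the neighbourhood of $\sX_0$ are small enough, the map $\lambda(\theta,\lambda')$ extends holomorphically to a fixed complex neighbourhood of the integration region, with a bound that is uniform in $\sX$. Then
\begin{equation}
I_f=\int d\theta\,d^3\lambda'\;e^{iR^2\theta}\,g(\theta,\lambda')\,e^{iR\,\lambda(\theta,\lambda')\cdot\eta}\ ,
\end{equation}
where $g$ is $f$ times an analytic Jacobian and has compact support. Integrating by parts $N$ times in $\theta$ gives
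\begin{equation}\label{parts}
|I_f|\leqslant C\,R^{-2N}\sup\left|\partial_\theta^N\big(g\,e^{iR\lambda\cdot\eta}\big)\right|\ .
\end{equation}
For real $\eta$ in a compact set, the supremum is $O(R^N)$. This proves (a).

If $f$ is Gevrey, so is $g$, uniformly in $\sX$. Together with Cauchy's inequalities, this gives for all $k$ and all $\eta\in\C^4$
\begin{equation}
|\partial_\theta^kg|\leqslant C^{k+1}(k!)^{3/2}\ ,\qquad\left|\partial_\theta^ke^{iR\lambda\cdot\eta}\right|\leqslant C^k\,k!\,e^{CR|\eta|}\ .
\end{equation}
We insert these bounds into \eqref{parts}, using Leibniz' rule and $(k!)^{3/2}(N-k)!\leqslant N^{3N/2}$. The result is
\begin{equation}
|I_f|\leqslant C_1\left(\frac{C_1N^{3/2}}{R^2}\right)^Ne^{CR|\eta|}\ ,
\end{equation}
with $C_1$ independent of $N$, $R$, $\eta$ and $\sX$. For $N=\lfloor(R^2/eC_1)^{2/3}\rfloor$ the middle factor is at most $e^{-N}$. This proves (b).

\section{Reconstruction of the initial data from the component fields}\label{app:rec}

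In this Appendix we show that a smooth $\psi$ vanishes if the component fields of $\Phi$ vanish on $\{\xi\neq0\}$. Since $\Phi$ is real-linear in $\psi$, this is the injectivity claimed in II.

\paragraph{Reduction to flat space.} Set $\bar y=0$ in \eqref{real} and use \eqref{master}--\eqref{eta}. Up to a non-zero constant, the coefficient of $y_2^{2s}$ is $\sz^{s+1}{\cal T}_s(\sX)$, where
\begin{equation}\label{Ts}
{\cal T}_s(\sX)=\int d^4\lambda\;\zeta_1^{2s}\left(\varphi\,e^{\frac i2\zeta^\dagger\sX\zeta}+\bar\varphi\,e^{-\frac i2\zeta^\dagger\sX\zeta}\right)\ ,\qquad s=0,1,2,\dots
\end{equation}
The integral is defined by the image sum. By the Lemma, it is smooth for all hermitian $\sX$ with $\det\sX<0$, including those with $\sz\leqslant0$.

The fields on $\{\xi>0\}$ give ${\cal T}_s$ for $\sz>0$. On $\{\xi<0\}$ the kernel is $-\varphi(\sigma_3\zeta)$, so the fields there give ${\cal T}_s(\sigma_3\sX\sigma_3)$, that is, ${\cal T}_s$ for $\sz<0$. Under our assumption, ${\cal T}_s$ therefore vanishes on all of $\{\det\sX<0\}$, by continuity.

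If \eqref{reflect} holds, the substitution $\zeta\to\bar\zeta$ gives ${\cal T}_s(\sx,-\sz)=\pm\overline{{\cal T}_s(\sx,\sz)}$. Vanishing on $\{\xi>0\}$ is then enough. For $s=0$, this relation is the Neumann or Dirichlet condition.

\paragraph{Cauchy data.} Write $\sX=t+\vec r\cdot\vec\sigma$ and $\vec k=\frac12\zeta^\dagger\vec\sigma\zeta$, so that $k:=|\vec k|=\frac12|\zeta|^2$. Let $f_+(\vec k)$ and $f_-(\vec k)$ be the averages of $\zeta_1^{2s}\varphi$ and $\zeta_1^{2s}\bar\varphi$ over the phase of $\zeta$. Since $|\zeta_1|^2=k+k_3$,
\begin{equation}\label{fbound}
|f_\pm(\vec k)|\leqslant C\,(k+k_3)^s/k\ .
\end{equation}
In these variables,
\begin{equation}
{\cal T}_s\propto\int\frac{d^3k}k\left(f_+\,e^{i(tk+\vec k\cdot\vec r)}+f_-\,e^{-i(tk+\vec k\cdot\vec r)}\right)\ .
\end{equation}
At $t=0$, the image sums for ${\cal T}_s$ and $\partial_t{\cal T}_s$ converge in ${\cal S}'(\R^3)$. Up to constants, their limits are the Fourier transforms of the locally integrable functions
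\begin{equation}
Q_0=\frac{f_+(\vec k)+f_-(-\vec k)}k\ ,\qquad Q_1=f_+(\vec k)-f_-(-\vec k)\ .
\end{equation}
The same sums converge locally uniformly to zero for $\vec r\neq0$. Both Fourier transforms are thus supported at the origin, so $Q_0$ and $Q_1$ are polynomials. By \eqref{fbound}, their degrees are at most $s-2$ and $s-1$, where a negative degree means that the polynomial vanishes.

\paragraph{Vanishing.} We have $2f_\pm(\pm\vec k)=kQ_0\pm Q_1$, which is zero for $s=0$. For $s\geqslant1$, restrict $f_\pm$ to any circle centred at the origin that passes through the negative $k_3$ axis. It is a trigonometric polynomial of degree at most $s-1$, so it either vanishes or has at most $2s-2$ zeros, counted with multiplicity. By \eqref{fbound}, it has a zero of order at least $2s$ on that axis. Hence $f_\pm=0$.

It follows that the Fourier components $e^{\mp2is\theta}$ of $\varphi(e^{i\theta}\zeta)$ vanish for every $s\geqslant0$. Since $\varphi$ is even, it has no others, and $\psi=0$.

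\begin{thebibliography}{99}

\bibitem{V90} M.~A.~Vasiliev, ``Consistent equation for interacting gauge fields of all spins in (3+1)-dimensions,'' Phys.\ Lett.\ B \textbf{243} (1990) 378.

\bibitem{V99} M.~A.~Vasiliev, ``Higher spin gauge theories: Star product and AdS space,'' hep-th/9910096.

\bibitem{DMV} V.~E.~Didenko, A.~S.~Matveev and M.~A.~Vasiliev, ``BTZ black hole as solution of 3d higher spin gauge theory,'' hep-th/0612161.

\bibitem{ABHP} S.~\AA minneborg, I.~Bengtsson, S.~Holst and P.~Peld\'an, ``Making anti-de Sitter black holes,'' gr-qc/9604005.

\bibitem{BGM} M.~Ba\~nados, A.~Gomberoff and C.~Mart\'inez, ``Anti-de Sitter space and black holes,'' hep-th/9805087.

\bibitem{AISY} R.~Aros, C.~Iazeolla, P.~Sundell and Y.~Yin, ``Higher spin fluctuations on spinless 4D BTZ black hole,'' JHEP \textbf{08} (2019) 171, arXiv:1903.01399.

\bibitem{IS22} C.~Iazeolla and P.~Sundell, ``Unfolding, higher spins, metaplectic groups and resolution of classical singularities,'' arXiv:2205.00296.

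\bibitem{Yin} Y.~Yin, ``Higher-spin initial data in twistor space with complex stargenvalues,'' arXiv:1909.12097.

\bibitem{Rodino} L.~Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}, World Scientific (1993), Chapter 1.

\bibitem{FF} M.~Flato and C.~Fronsdal, ``One massless particle equals two Dirac singletons,'' Lett.\ Math.\ Phys.\ \textbf{2} (1978) 421.

\bibitem{GV} O.~A.~Gelfond and M.~A.~Vasiliev, ``Higher spin fields in Siegel space, currents and theta functions,'' JHEP \textbf{03} (2009) 125, arXiv:0801.2191.

\bibitem{V12} M.~A.~Vasiliev, ``Holography, unfolding and higher-spin theory,'' J.\ Phys.\ A \textbf{46} (2013) 214013, arXiv:1203.5554.

\bibitem{CJOT} M.~Cho, E.~Joung, T.~Oh and T.~Tran, ``Worldline higher spin gravity,'' arXiv:2605.27956.

\bibitem{DIS21} D.~De Filippi, C.~Iazeolla and P.~Sundell, ``Metaplectic representation and ordering (in)dependence in Vasiliev's higher spin gravity,'' JHEP \textbf{07} (2022) 003, arXiv:2111.09288.

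\bibitem{LO} G.~Lifschytz and M.~Ortiz, ``Scalar field quantization on the 2+1 dimensional black hole background,'' gr-qc/9310008.

\bibitem{HKR} J.~A.~Hutasoit, S.~P.~Kumar and J.~Rafferty, ``Real time response on $dS_3$: the topological AdS black hole and the bubble,'' arXiv:0902.1658.

\bibitem{Atiyah} M.~F.~Atiyah, ``Elliptic operators, discrete groups and von Neumann algebras,'' Ast\'erisque \textbf{32--33} (1976) 43.

\bibitem{IS11} C.~Iazeolla and P.~Sundell, ``Families of exact solutions to Vasiliev's 4D equations with spherical, cylindrical and biaxial symmetry,'' JHEP \textbf{12} (2011) 084, arXiv:1107.1217.

\bibitem{IS17} C.~Iazeolla and P.~Sundell, ``4D higher spin black holes with nonlinear scalar fluctuations,'' arXiv:1705.06713.

\bibitem{GS} S.~S.~Gubser and W.~Song, ``An axial gauge ansatz for higher spin theories,'' arXiv:1405.7045.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press (1989), Chapters 2 and 4.

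\bibitem{Dunkl} C.~F.~Dunkl, ``Differential-difference operators associated to reflection groups,'' Trans.\ Amer.\ Math.\ Soc.\ \textbf{311} (1989) 167.

\bibitem{SS} E.~Sezgin and P.~Sundell, ``An exact solution of 4D higher-spin gauge theory,'' Nucl.\ Phys.\ B \textbf{762} (2007) 1, hep-th/0508158.

\bibitem{DIS19} D.~De Filippi, C.~Iazeolla and P.~Sundell, ``Fronsdal fields from gauge functions in Vasiliev's higher spin gravity,'' arXiv:1905.06325.

\end{thebibliography}

\end{document}
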